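\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\n}{{\mathbb N}_0}
\newcommand{\z}{{\mathbb Z}}

\begin{document}
\title{Regular polygonal forms of rank exceeding 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weighted sum of $m$-gonal numbers is regular if congruences are the only obstruction to its representing a nonnegative integer. For every $m\ge5$ we list the sets of values of the regular sums with at least four terms. For generalized $m$-gonal numbers we give the list for every $m\ge9$, which is exactly the range in which it is finite, and a structure theorem for $m=5,7,8$. As a consequence, we find all $m$ for which there are only finitely many new regular forms.
\end{abstract}
\maketitle

\section{Introduction}

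For an integer $m\ge3$, put $P_m(x)=((m-2)x^2-(m-4)x)/2$. Given positive integers $a_1,\dots,a_k$, the polynomial
$$F=a_1P_m(x_1)+\cdots+a_kP_m(x_k)$$
is an \emph{$m$-gonal form of rank $k$}, which we also write as $(a_1,\dots,a_k)$. The variables range over a set $X$. This is $\n=\{0,1,2,\dots\}$ for the classical polygonal numbers and $\z$ for the generalized ones. Let $T(F)=F(X^k)$ and $T_p(F)=F(\z_p^k)$. We call $F$ \emph{regular} if $T(F)$ contains every $n\in\n$ that lies in all $T_p(F)$, and \emph{primitive} if $\gcd(a_1,\dots,a_k)=1$. A regular form is \emph{new} if deleting any coefficient makes $T(F)$ smaller.

The regular ternary forms were found by Jones and Pall \cite{JP} for $m=4$ and by M. Kim and Oh \cite{KO} for $m=3$. There are none for large $m$, by He and Kane \cite{HK} and M. Kim \cite{K3}.

In rank at least 4, M. Kim classified the regular forms for $m=4$ in \cite{K1} and for $m=3$ in \cite{K2}. The choice of $X$ is immaterial in these two cases, and the second also covers $(m,X)=(6,\z)$. Both answers contain infinite families of new forms.

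For general $m$ one cannot expect a table of forms. Every universal form is regular, and the ranks of new universal forms are unbounded as $m$ grows. One asks instead for the sets $T(F)$ and for the coefficients which determine them. B. M. Kim and Park \cite[Theorem 1.1]{KP} answered this for $m\ge14$ with $4\nmid m$ and for $m\ge28$ with $4\mid m$. They obtained the first ten rows of Table \ref{table}. We extend the classification to all classical polygonal numbers, and to the generalized ones of every order $m\ge9$.

\begin{thm}\label{thmA}
Let $X=\n$ and $m\ge5$, or let $X=\z$ and $m\ge9$. A primitive $m$-gonal form $F$ of rank at least $4$ is regular if and only if, for some row of Table \ref{table} which applies to $(m,X)$,
\begin{enumerate}[(i)]
\item the coefficients of $F$ not divisible by $\xi$ are exactly those of $h$, and
\item $F$ represents all nonnegative integers in the listed classes modulo $\xi$.
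\end{enumerate}
These integers then make up $T(F)$. Each row occurs for each $(m,X)$ to which it applies.
\end{thm}

\begin{table}[ht]
\caption{Regular polygonal forms of rank at least 4}\label{table}
\begin{tabular}{llcl}
\hline
condition & $h$ & $\xi$ & classes modulo $\xi$\\ \hline
none & empty & 1 & all\\ \hline
$m\not\equiv2\pmod3$ & $(1)$ & 3 & $0,1$\\
 & $(2)$ & 3 & $0,2$\\ \hline
$m\equiv0\pmod4$ & $(1)$ & 4 & $0,1$\\
 & $(3)$ & 4 & $0,3$\\
 & $(1,1)$ & 4 & $0,1,2$\\
 & $(1,3)$ & 4 & $0,1,3$\\ \hline
$m\equiv0,4\pmod{12}$ & $(3,4)$ & 12 & $0,3,4,7$\\
 & $(3,8)$ & 12 & $0,3,8,11$\\
 & $(3,3,4)$ & 12 & $0,3,4,6,7,10$\\ \hline
$(m,X)=(6,\n),(9,\z)$ & $(1,3)$ & 9 & $0,1,3,4,6$\\
 & $(1,1,3)$ & 9 & all but 8\\
 & $(1,3,4)$ & 9 & all but 2\\ \hline
$(m,X)=(7,\n),(10,\z)$ & $(1,3)$ & 9 & $0,1,3,4,7$\\
 & $(1,1,3)$ & 9 & all but 6\\ \hline
$(m,X)=(12,\z)$ & $(1)$ & 16 & $0,1,9,12$\\
 & $(1,4)$ & 16 & $0,1,4,5,9,12,13$\\ \hline
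\end{tabular}
\end{table}

In particular, for $X=\z$ the list of \cite{KP} is complete for $m=11$ and all $m\ge13$, but not for $m=9,10,12$. Three cases remain. We say that a form $h$ is \emph{closed modulo $\xi$} if $T(h)$ contains the least nonnegative residue modulo $\xi$ of each of its elements. This is a finite condition.

\begin{thm}\label{thmB}
Let $X=\z$ and $m\in\{5,7,8\}$. A primitive $m$-gonal form $F$ of rank at least $4$ is regular if and only if there is a power $\xi\ge1$ of a prime $p$, with
$$(m,p)\in\{(5,5),(5,7),(7,3),(8,2)\},$$
such that the coefficients not divisible by $\xi$ make up a form $h$ of rank at most $3$ which is closed modulo $\xi$, and $T(F)=T(h)+\xi\n$.

With $\xi$ taken minimal, infinitely many pairs $(h,\xi)$ occur for each $m$. They involve only finitely many $h$, and in all but finitely many pairs $h$ is a regular ternary form.
\end{thm}

Theorem \ref{thmB} falls short of a closed list. Such a list depends on the regularity of particular ternary forms, for instance the heptagonal form $(1,3,27)$, and we have not been able to decide this. The question of finiteness, however, is settled for every $m$.

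\begin{thm}\label{thmC}
Let $m\ge3$. The number of primitive new regular $m$-gonal forms of rank at least $4$ is finite if and only if $X=\n$ and $m\ge5$, or $X=\z$ and $m\ge9$.
\end{thm}

As in \cite{K2}, we use Watson's transformations \cite{W}. Their version for shifted polygonal numbers, and the idea of counting small values after applying them, are taken from \cite{KP}; see also \cite{CR}. To reach small $m$, we stop the descent one step before a local obstruction disappears. At that point the obstruction is known almost exactly. No machine computation is used.

Section \ref{secpre} contains the local theory. In Section \ref{secwat} we find the possible moduli $\xi$. Theorem \ref{thmA} is proved in Section \ref{sechead}, and Theorems \ref{thmB} and \ref{thmC} in Section \ref{secnew}.

\section{Preliminaries}\label{secpre}

From now on $m\ge5$ and $(m,X)\ne(6,\z)$. Put $M=m-2$, $\mu=M/2$ and
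$$f_u(x)=\mu x(x-1)+ux,$$
so that $f_1=P_m$. Following \cite{KP}, a \emph{shifted form} is a sum $F=\sum a_if_{u_i}(x_i)$, where each $u_i$ is a positive integer prime to $M$, and $u_i<\mu$ if $X=\z$. The definitions of the introduction extend to shifted forms. In increasing order, the values of $f_u$ are
\begin{equation}\label{values}
\begin{array}{ll}
0,\ u,\ M-u,\ M+2u,\ 3M-2u,\ 3M+3u,\dots&\text{if }X=\z,\\
0,\ u,\ M+2u,\ 3M+3u,\dots&\text{if }X=\n.
\end{array}
\end{equation}
Their successive differences are at least those of $0,1,2,5,7,12,15,22,26,35,\dots$. Hence
\begin{equation}\label{growth}
\text{the $j$-th value is at least $2j$ if $j\ge6$, and at least $3j$ if $j\ge10$.}
\end{equation}

We call $F$ \emph{$p$-stable} if $T_p(F)=\z_p$. If $\mu\notin\z_p^\times$, then $f_u(\z_p)=\z_p$ by Hensel's lemma, applied to $f_u(2x)$ when $p=2$ and $M$ is odd. Every primitive form is then $p$-stable.

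Suppose that $\mu\in\z_p^\times$, which for $p=2$ means $4\mid m$. Put $d_i=(\mu-u_i)/2\in\z_p$ and $y_i=\mu x_i-d_i$. Then
$$F(\mathbf x)=n\iff\sum a_iy_i^2=N(n),\qquad\text{where }N(n)=\mu n+\sum a_id_i^2 .$$
Thus $n\in T_p(F)$ if and only if $N(n)$ lies in the set $Q$ of values over $\z_p$ of the diagonal quadratic form $\langle a_1,\dots,a_k\rangle$. We call $x_i$ \emph{singular} if $p\mid y_i$.

We use the Local Square Theorem \cite[63:1]{OM} freely. It shows that a term $a_iy_i^2$ of order $v$ can be changed by any element of $p^{v+1}\z_p$ if $p$ is odd, and by any element of $2^{v+3}\z_2$ if $p=2$.

\begin{lem}\label{lemperiod}
Let $F$ be a primitive shifted form of rank at least $4$, and let $V$ be the fourth smallest of the $p$-adic orders of its coefficients. Then $T_p(F)+p^V\z_p=T_p(F)$.
\end{lem}

\begin{proof}
We may assume that $\mu\in\z_p^\times$, that the rank is 4, and that $a_4$ has order $V$. Multiply each $a_i$ by the power of $p^2$ which makes its order $V-1$ or $V$, and call the resulting quadratic form $L$. Its values lie in $Q$.

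Let $p$ be odd. Either three coefficients of $L$ have the same order, or there are two of each order. In both cases $L$ represents all of $p^V\z_p$. The other elements of $Q$ keep their square class when an element of $p^V\z_p$ is added.

Let $p=2$ and $N=\sum a_iy_i^2$. If some term has order at most $V-2$, varying it gives $N+2^{V+1}\z_2\subseteq Q$. Changing the parity of $y_4$ as well gives the rest of $N+2^V\z_2$. Otherwise $N$ is a value of $L$. So it suffices to show that a primitive diagonal quaternary form with coefficients of order at most 1 represents all elements of order 0 or 1, and hence all of $\z_2$.

If all four coefficients are odd, such an element is congruent modulo 4 to a sum of some of the first three. The fourth variable, taken to be 0 or 2, corrects it modulo 8. If both orders occur, set one odd coefficient aside. The other three terms meet every even class modulo 8, so all units are represented. For the elements of order 1, multiply the odd coefficients by 4, halve the form, and repeat this argument.
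\end{proof}

For such $F$, let $e_p=e_p(F)$ be the least $e\ge0$ with $T_p(F)+p^e\z_p=T_p(F)$. Thus $e_p=0$ means that $F$ is $p$-stable. The \emph{period} of $F$ is $\xi=\prod p^{e_p}$. The \emph{head} $h$ of $F$ is the sum of the summands whose coefficients are not divisible by $\xi$. By Lemma \ref{lemperiod}, at most three coefficients are not divisible by $p^{e_p}$. Note that every element of $T(F)$ below $\xi$ is a value of $h$.

\begin{lem}\label{lemhead}
\begin{enumerate}[(i)]
\item Let $F$ be a primitive regular $m$-gonal form of rank at least $4$. Then its head $h$ is closed modulo its period $\xi$, we have $T(F)=T(h)+\xi\n$, and all coefficients of $h$ are less than $\xi$.
\item Let an $m$-gonal form $h$ be closed modulo an integer $\xi$. Let $F$ be obtained by adjoining multiples of $\xi$ to the coefficients of $h$. If $T(F)=T(h)+\xi\n$, then $F$ is regular. This equality holds when $m$ copies of $\xi$ are adjoined.
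\end{enumerate}
\end{lem}

\begin{proof}
(i) The set $T(F)$ consists of the nonnegative members of some classes modulo $\xi$, and $\xi$ is its least period. This gives the first two claims. Suppose that $h$ has a coefficient $a>\xi$, and delete it to get $h'$. Then $T(F)=T(h')+\xi\n$, so $T(F)+a\subseteq T(F)$. This forces $\xi\mid a$, a contradiction.

(ii) A locally represented $n\ge0$ is congruent modulo $\xi$ to a value of $h$, so it lies in $T(h)+\xi\n$. The last claim is Cauchy's theorem that every $n\ge0$ is a sum of $m$ classical $m$-gonal numbers.
\end{proof}

\begin{lem}\label{lemshape}
A $2$-unstable primitive shifted form of rank at least $4$ has one of the following \emph{shapes}:
\begin{enumerate}[(A)]
\item exactly one coefficient is odd;
\item two or three are odd, these are congruent modulo $4$, and $4$ divides the rest;
\item two are odd, these are incongruent modulo $4$, and $4$ divides the rest;
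\item two are odd, one is twice an odd number, and $16$ divides the rest.
\end{enumerate}
In shapes C and D, $T_2(F)$ contains every $n$ with $N(n)$ odd. In shape C with $e_2\ge3$, the even coefficients are divisible by $8$. In shape D, $e_2\ge4$ and $T_2(F)$ meets at least $15$ classes modulo $16$.

In all shapes $e_2\ge2$. If $e_2=2$, then one or two coefficients are odd and $4$ divides the rest.
\end{lem}

\begin{proof}
At most three coefficients are odd. Two odd coefficients $a,b$ give
$$(a+4\z_2)\cup(b+4\z_2)\cup(a+b+8\z_2)\subseteq Q.$$
Hence three odd coefficients which are not all congruent modulo 4 would give all elements of order 0 or 1, and so $Q=\z_2$.

Suppose that $a,b,2c$ are coefficients, with $abc$ odd. Then $Q$ contains all units, and it meets the four classes modulo 16 inside $4\z_2$. It also contains the classes of $2c+\{0,4a,4b,4a+4b\}$ modulo 16, of which three are distinct. If $e_2\le3$, it would contain all elements of order 1. So $e_2\ge4$, and Lemma \ref{lemperiod} gives shape D.

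In shape C, a coefficient of order 2 gives $Q=\z_2^\times\cup4\z_2$, so that $e_2=2$. For the last assertions, note that $Q$ meets both classes modulo 2. It meets all classes modulo 4 if there are three odd coefficients or a coefficient of order 1.
\end{proof}

\section{Periods of regular forms}\label{secwat}

In this section, a \emph{regular form} is a primitive regular shifted form of rank at least 4.

\subsection{Watson transformations}

Let $F$ be a $p$-unstable regular form. Its \emph{unit part} at $p$ is the sum of the summands with coefficients prime to $p$, and $r$ denotes their number. Put $\delta=\delta_p=2$ if $p^2$ divides all other coefficients, and $\delta=1$ otherwise.

For odd $p$, the quadratic form attached to the unit part is anisotropic modulo $p$, so $r\le2$. The set $T_p(F)$ contains $(p-1)/2$ full classes modulo $p$ if $r=1$, and $p-1$ of them if $r=2$. If $e_p=1$, then $r=1$ and $T_p(F)$ consists of the $(p+1)/2$ classes met by the unit part. If $\delta=2$, then $e_p\ge2$.

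\begin{lem}[cf. {\cite[Section 3]{KP}}]\label{lemwatson}
Let $F$ be a $p$-unstable regular form, of shape A or B if $p=2$. There is a regular form $\lambda_pF$ in which each summand $af_u$ of the unit part is replaced by some $p^{2-\delta}af_{u'}$, and every other summand is divided by $p^\delta$. For odd $p$ we have $pu'\equiv\pm u\pmod M$.

With $e'=e_p(\lambda_pF)$, we have $e'\le\max(e_p-\delta,0)$. Moreover $e_p\le e'+\delta$ if $p$ is odd, and $e_2\le\max(e'+\delta,3)$ if $p=2$.
\end{lem}

\begin{proof}
We have
$$f_u(\rho+px)=f_u(\rho)+p^2f_{u'}(x),\qquad pu'=u+M\rho+\mu(p-1).$$
If $\rho$ is singular, then $u'$ is an integer prime to $M$. Choose the singular $\rho\in X$ with $f_u(\rho)$ least. Then $u'>0$. If $X=\z$, then also $u'<M$, and replacing $x$ by $-x$ if necessary gives $u'<\mu$. Making this substitution in each variable of the unit part turns $F$ into $n_0+p^\delta\lambda_pF$, with $n_0\ge0$ and $p^\delta\mid N(n_0)$.

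By anisotropy, or by the shape when $p=2$, the condition $p^\delta\mid\sum a_iy_i^2$ forces all variables of the unit part to be singular. So $\lambda_pF$ represents $n$ if and only if $F$ represents $n_0+p^\delta n$. This holds over $X$ and over every $\z_q$, which gives regularity and the bound on $e'$. A representation of an element of $Q\setminus p^\delta\z_p$ has a term of order 0, which gives the bounds on $e_p$.
\end{proof}

At a prime $q\ne p$, the transformation multiplies all coefficients by one common unit and by squares of units. It therefore preserves $e_q$, $\delta_q$, the rank of the unit part, and the shape if $q=2$. It also preserves these data for the iterates of $\lambda_q$.

For odd $p$, we can \emph{remove $p$} by iterating $\lambda_p$ until the form is $p$-stable. The last $p$-unstable form in this chain is called \emph{$p$-minimal}. It satisfies $e_p=\delta_p$.

Call $F$ \emph{tame} if neither $F$ nor any of its iterates under $\lambda_2$ has shape D. This holds when $e_2\le2$. For a tame form we can \emph{remove $2$} as follows. Iterating $\lambda_2$ gives a 2-stable form or a form of shape C. In the second case, one of the odd coefficients, say $a$, is at least 3. Restrict its variable to the nonsingular class modulo 2, and the variable of the other odd coefficient to the singular class. This is equivalent to the condition $N(n)\equiv a\pmod4$, and $a+4\z_2\subseteq Q$. So the proof above gives a 2-stable regular polynomial with the same data at odd primes.

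This polynomial is a shifted form, except that the summand $af_{u'}$ has $u'$ even. We always remove 2 as the last step. The exception is then harmless, because $a\ge3$ and because \eqref{values} and \eqref{growth} still hold.

\subsection{The prime 2}

A regular form is \emph{critical} if its period is a power of 2, $e_2\ge3$, and either it has shape C or D, or $e_2(\lambda_2F)\le2$. Every regular form with $e_2\ge3$ can be transformed into a critical one. For $(m,X)=(12,\z)$ we record the values
\begin{equation}\label{twelve}
f_1:\ 0,1,9,12,28,33,57,64,96,105,\dots,\qquad f_3:\ 0,3,7,16,24,39,51,72,88,\dots.
\end{equation}
Here $d_i=2$ for $f_1$ and $d_i=1$ for $f_3$.

\begin{lem}\label{lemcrit}
Let $F$ be critical and $(m,X)\ne(8,\z)$. Then $(m,X)=(12,\z)$ and one of the following holds:
\begin{enumerate}[(a)]
\item the shape is A or B, $\xi=8$, and $f_3$ is a summand;
\item the shape is A or B, $\xi=16$, and $h$ is $f_1$, $f_1+4f_1$ or $f_1+f_3$;
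\item the shape is D and $h=f_1+f_3+2f_1$.
\end{enumerate}
No coefficient of $h$ has a prime factor other than $2$ and $5$.
\end{lem}

\begin{proof}
Here $M\equiv2\pmod4$ and all $u_i$ are odd. Below 8, a summand $af_u$ takes at most the values 0 and $au$. The only exception is $f_3$ for $(m,X)=(12,\z)$. If $(m,X)\ne(12,\z)$, a summand has at most three values below 16, and it has three only if $a=1$.

\emph{Shape C.} The two odd summands must represent four integers of the same parity below 8. One of them has coefficient at least 3. So together they take at most three such values, a contradiction.

\emph{Shape A or B with $\xi=8$.} No coefficient has order 2, since otherwise 4 would be a period. With $a,b,c$ odd, the coefficients of $h$ are $(a)$, $(a,b)$, $(a,2b)$, $(a,b,c)$ or $(a,2b,2c)$. These forms meet $3,5,6,7,7$ classes modulo 8 respectively, and $h$ must take that many values below 8.

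Suppose that the exceptional summand $f_3$ is absent. Then $h$ has rank 3, and the subset sums of the three numbers $a_iu_i$ contain $\{0,2,4,6\}$ or $\{1,3,5,7\}$. This is impossible for three odd numbers. It is also impossible for one odd number and two numbers of order 1. So (a) holds.

If some coefficient of $h$ had a prime factor other than 2 and 5, its summand together with $f_3$ would take only values in $\{0,3,6,7\}$ below 8. A third summand adds at most two of $1,2,4,5$. This gives too few values.

\emph{Shape A or B with $\xi>8$.} Lemma \ref{lemwatson} gives $\xi=16$, $\delta=2$ and $e_2(\lambda_2F)=2$. By Lemma \ref{lemshape}, the coefficients of $h$ are $(a)$, $(a,4b)$ or $(a,b)$ with $ab$ odd. These meet $4,7,9$ classes modulo 16. If $(m,X)\ne(12,\z)$, they take at most $3,6,8$ values below 16. If $(m,X)=(12,\z)$, then \eqref{twelve} leaves only the heads in (b).

\emph{Shape D.} Write $h=af_u+bf_v+g$ with $ab$ odd, and let $t\equiv2\pmod4$ be the least positive value of $g$. The eight integers $0\le n<16$ with $N(n)$ odd have the same parity and are values of $h$.

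Let $(m,X)=(12,\z)$. If $u=v$, these $n$ are odd. Representing $1,3,5,7$ forces $h=f_1+5f_1+2f_1$, which misses 13. If $u\ne v$, they are even, and representing 2 and 4 gives (c).

In the other cases $g$ has at most two values below 16. So $af_u+bf_v$ has four values of the required parity below 16. If $X=\n$, the only summand which can have a third value below 16 is $f_1$, and that value is the even number $M+2$. There are then at most three values of each parity.

Finally, let $X=\z$ and $M\ge14$. The possible even values below 16 are
$$0,\qquad au+bv,\qquad a(M-u)+bv,\qquad au+b(M-v).$$
The last two have sum at least 28, so they cannot be distinct and both below 16. Hence the parity is odd, $a=b=1$, and
$$\{u,M-u,v,M-v\}+\{0,t\}=\{1,3,\dots,15\}.$$
Summing both sides gives $M+t=16$. So $M=14$ and $h=f_1+f_5+2f_1$, which misses $4$, $14$ and $17$. Since $17\in T(F)$, we get $\xi=16$. But then $h$ must take 15 values below 16, by Lemma \ref{lemshape}.
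\end{proof}

\subsection{Odd primes}

\begin{lem}\label{lembinary}
Let $(m,X)\ne(8,\z)$. Put $B=21$ if $(m,X)=(5,\z)$, and $B=11$ otherwise. Suppose that the integers in $[0,B]$ missed by $g=af_u+bf_v$ are all congruent modulo a prime $p\ge5$. Then $(m,X)=(5,\z)$, $p=5$ and $g=f_1+3f_1$.
\end{lem}

\begin{proof}
Two missed integers differ by at least 5. So $g$ takes at least four values in $[0,4]$ and at least eight in $[0,9]$.

Let $X=\n$ or $M\ge8$. A summand has at most three values in $[0,9]$, and three only if its coefficient is 1. So $a=b=1$ and, say, $u<v$. By \eqref{values}, two of the nine sums exceed 9, unless $X=\n$ and $(M,u,v)=(3,1,2)$. In that case $\{0,1,5\}+\{0,2,7\}$ also has only seven elements in $[0,9]$.

Let $X=\z$ and $M\in\{5,7\}$. Unless $ab\equiv2\pmod3$, the form misses two classes modulo 9 which agree modulo 3. It then misses two integers in $[0,8]$ differing by 3 or 6, which is excluded. Also $a,b\le4$, and they are not both even. So we may write $g=f_u+2f_v$. The following missed integers give a contradiction.
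$$\begin{array}{c|cccc|ccc}
M&5&5&5&5&7&7&7\\
(u,v)&(1,1)&(2,1)&(1,2)&(2,2)&(1,1)&(2,1)&(3,1)\\ \hline
\text{missed}&10,11&6,7&2,3&1,5&4,5&1,3&7,8
\end{array}$$
If $M=7$ and $v>1$, two of $1,2,3$ are missed.

Let $X=\z$ and $M=3$. The integers up to 5 leave the coefficients $(1,1)$, $(1,2)$, $(1,4)$, $(2,3)$ and $(1,3)$. These miss $\{18,21\}$, $\{18,20\}$, $\{17,18\}$, $\{9,11\}$ and $\{9,14\}$ respectively.
\end{proof}

\begin{lem}\label{lemlarge}
Let $(m,X)\ne(8,\z)$. Let $F$ be a tame regular form whose only odd unstable prime is $p\ge5$, and let $g$ be its unit part at $p$.
\begin{enumerate}[(i)]
\item If $\delta_p=2$, then $X=\z$ and $(m,p,g)=(5,5,f_1+3f_1)$.
\item If $e_p=1$, then $X=\z$ and $(m,p,g)$ is $(5,5,f_1)$, $(5,5,2f_1)$, $(5,7,f_1)$ or $(9,5,f_3)$.
\end{enumerate}
\end{lem}

\begin{proof}
When $4\mid m$, the claim is that no such form exists. So we may first remove 2.

(i) The elements of $T(F)$ below $p^2$ are values of $g$. If $r=1$, there are at least $j=p(p-1)/2\ge10$ of them. Since $3j\ge p^2$, this contradicts \eqref{growth}. If $r=2$, apply Lemma \ref{lembinary}.

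(ii) Here $g=af_u$ takes $(p+1)/2$ values below $p$. By \eqref{growth}, $p\le7$. By \eqref{values}, $X=\z$, and $a(M-u)\le4$ if $p=5$, while $a(M+2u)\le6$ if $p=7$. Since $p\nmid M$ and $M\ne4$, the list follows.
\end{proof}

\begin{lem}\label{lemoct}
If $(m,X)=(8,\z)$, every regular form is stable at all odd primes.
\end{lem}

\begin{proof}
Here $M=6$, all $u_i=1$, and $f_1$ takes the values $0,1,5,8,16,21,33,40,56,65,\dots$. Suppose that $p\ge5$ is unstable. We may assume that it is the only odd unstable prime, that $F$ is $p$-minimal, and that $F$ is 2-stable or of shape C or D. As $N(n)=3n+\sum a_i$, the set $T_2(F)$ contains all odd integers.

Let $\delta_p=1$, with unit part $af_1$. Each of the $(p+1)/2$ classes in $T_p(F)$ contains an odd number below $2p$. It therefore contains a value of $af_1$ below $2p$. For $p\ge13$ this is impossible, since the $j$-th value is at least $4j$ when $j\ge7$. It is impossible for $p=11$ because $5\equiv16$, and for $p=7$ because $1\equiv8$. For $p=5$ it forces $a=1$. Then 3 is locally represented but not represented.

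Let $\delta_p=2$. If $r=1$, the unit part takes at least $j=(p-1)^2/4\ge4$ odd values below $p^2$. But its $j$-th odd value is at least $8j>p^2$.

If $r=2$, any two odd numbers below 25 missed by the unit part differ by at least 10. If neither coefficient is 1, then $3,5,7$ are represented. The first two force $(2,3)$ or $(3,5)$, and both miss 7. The form $(1,b)$ represents two of $3,7,9$ only if $b=2$, and $(1,2)$ misses 9 and 13.
\end{proof}

\begin{lem}\label{lemthree}
If $4\mid m$ and $F$ is a tame regular form, then $e_3\le1$.
\end{lem}

\begin{proof}
Suppose that $e_3\ge2$, so that $M\ge10$. We may assume that $e_3(\lambda_3F)\le1$, and then remove all other primes. Every summand has at most two values below 9, except for $f_3$ when $(m,X)=(12,\z)$.

If $\delta_3=2$, the unit part represents all $3r$ members of $r$ classes modulo 3 in $[0,8]$. The only unit parts with that many values are the exceptional $f_3$ and $f_3+f_1$. Their values are $\{0,3,7\}$ and $\{0,1,3,4,7,8\}$, which are not of the required kind.

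If $\delta_3=1$, then $e_3=2$ and $e_3(\lambda_3F)=1$. So the head consists of the unit part and one summand whose coefficient has order 1. It meets $3r+2$ classes modulo 9 and must take that many values below 9. Below 9, the last summand takes at most the values 0 and $t$, where $t\in\{3,6\}$.

Without the exceptional summand, we need $r=2$ and eight distinct subset sums of three numbers. Their total is at most 8 and one of them is $t$. The only candidates are $\{1,2,3\}$ and $\{1,3,4\}$, and both fail. The exceptional summand together with $\{0,t\}$ gives only $0,3,6,7$. A further summand misses two of $1,2,4,5$. Again there are too few values.
\end{proof}

\begin{lem}\label{lemtwelve}
If $(m,X)=(12,\z)$, a regular form with $e_2\ge3$ is stable at all odd primes.
\end{lem}

\begin{proof}
Otherwise we may assume that $F$ has exactly one odd unstable prime $p$, that it is $p$-minimal, and that $F'=\lambda_pF$ is critical. Note that $p\ne5$. Put $e=e_2$.

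Let $\delta_p=1$, so that $F=bf_u+pG$ and $F'=pbf_{u'}+G$. Lemma \ref{lemcrit} gives $2^e\mid b$, and hence $T_2(F)=pT_2(F')$. Put $j=1$ in case (a) of that lemma and $j=4$ in cases (b) and (c). Then $-j\in T_2(F')$ and $3j\le2^e$.

Take the least value of $bf_u$ in each of the $(p+1)/2$ classes modulo $p$ which it meets, and let $s$ be the largest of them. They are distinct multiples of $2^e$, so $s\ge2^e(p-1)/2\ge jp$. Now $s-jp$ is locally represented. But every value of $F$ in its class modulo $p$ is at least $s$, a contradiction.

Let $\delta_p=2$. By Lemmas \ref{lemlarge} and \ref{lemthree}, $F$ is not tame. So it has shape D, and $F'$ has head $f_1+f_3+2f_1$. In particular $T_2(F)$ contains all integers of one parity.

Suppose that $p\ge7$. If $r=1$, the unit part takes at least $j=(p-1)^2/4\ge9$ values below $p^2$. But its $j$-th value is at least $8j>p^2$, by \eqref{twelve}. If $r=2$, it takes six values of the same parity below 16. These are values of some $f_u+f_v$ or $f_u+2f_v$, and by \eqref{twelve} each of these forms has at most five.

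Suppose that $p=3$. As $x=0$ is nonsingular at 3 for both $f_1$ and $f_3$, we have $3\z_3\subseteq T_3(F)$. The transformation $\lambda_3$ interchanges $f_1$ and $f_3$ in the unit part, whose coefficients are congruent modulo 3. So the summands of $F$ with coefficients not divisible by 16 make up one of
\begin{gather*}
9f_1+9f_3+18f_1,\qquad 9f_1+9f_3+2f_3,\qquad f_3+f_1+18f_1,\\
f_3+9f_3+18f_1,\qquad 9f_1+f_1+18f_1 .
\end{gather*}
These miss $n=6,12,6,9,3$ respectively. In each case $N(n)$ is odd, so $n$ is locally represented, a contradiction.
\end{proof}

\subsection{The possible periods}

\begin{prop}\label{propperiod}
Let $F$ be a primitive regular $m$-gonal form of rank at least $4$, with period $\xi$. If $(m,X)=(5,\z)$, then $\xi$ is a power of $5$ or of $7$. Otherwise one of the following holds:
\begin{enumerate}[(i)]
\item $\xi\in\{1,3,4,12\}$;
\item $\xi=3^e$ with $e\ge2$;
\item $\xi=2^e$ with $e\ge3$, $X=\z$ and $m\in\{8,12\}$.
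\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas \ref{lemcrit}, \ref{lemoct} and \ref{lemtwelve}, we may assume that $(m,X)\ne(8,\z)$ and $e_2\le2$. Then $F$ is tame. If no prime $p\ge5$ is unstable, Lemma \ref{lemthree} finishes the proof. Otherwise remove the other odd primes and pass to a $p$-minimal form. Lemma \ref{lemlarge} gives $X=\z$ and $(m,p)\in\{(5,5),(5,7),(9,5)\}$. Two possibilities remain to be excluded.

\emph{The case $m=9$, $p=5$.} Suppose that $e_5\ge2$. After removing the other primes, we reach a form $F_1$ such that $\lambda_5F_1$ is 5-minimal. By Lemma \ref{lemlarge}, $F_1$ is the sum of its unit part, of $5f_3$, and of summands with coefficients divisible by 25. Its values below 15 are therefore values of the unit part. For $r=2$ this contradicts Lemma \ref{lembinary}. For $r=1$ it requires six values, whereas \eqref{values} allows only four.

So $e_5=1$, and $F$ has just one coefficient $a$ prime to 5. We have $P_9(x)\equiv x^2\pmod5$ and $3\z_3\subseteq P_9(\z_3)$, and $P_9$ takes the values $0,1,6,9,19,\dots$. Thus $F$ represents a multiple of 3 which is at most 12 and congruent to $-a$ modulo 5. This gives $9a\le12$, so $a=1$.

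Now $4\notin T(F)$, so $4\notin T_3(F)$. A second coefficient prime to 3 would give $1+3\z_3\subseteq T_3(F)$. Hence 15 divides all the other coefficients. Since $15\in T(F)$, one of them equals 15, and so $1+9\z_3\subseteq T_3(F)$. Then 10 is locally represented but not represented.

\emph{The case $m=5$ with both 5 and 7 unstable.} All shifted forms are pentagonal here, so we may assume that $F$ is both 5-minimal and 7-minimal. Put $\delta=\delta_5$ and apply Lemma \ref{lemlarge} to $\lambda_5F$ and $\lambda_7F$. We get $\delta_7=1$, and the unit part $g$ of $\lambda_7F$ at 5 has coefficients prime to 7. So the unit part of $F$ at 5 is $7g$. The unit part of $\lambda_5F$ at 7 is $f_1$, so that of $F$ is $5^\delta f_1$.

The period is $7\cdot5^\delta$. The form $g$ takes the value $s=2$ if $\delta=1$, and $s=12$ if $\delta=2$. Put $n=7s+5\cdot5^\delta\in T(F)$. Then $n-7\cdot5^\delta$ is positive, so it lies in $T(F)$. In a representation of it we have $g\equiv s\pmod{5^\delta}$ and $f_1\equiv5\pmod7$. The represented number is therefore at least $n$, a contradiction.
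\end{proof}

\section{Heads of regular forms}\label{sechead}

In this section $(m,X)$ is as in Theorem \ref{thmA}. We let $F$ be a primitive regular $m$-gonal form of rank at least 4, with head $h$ and period $\xi$, and we write $T=T(F)$ and $P=P_m$. Let $t$ be the least value of $P$ above 1. Thus $t=m-3$ if $X=\z$, and $t=m$ if $X=\n$. The elements of $T$ below $t$ are subset sums of the coefficients.

\begin{lem}\label{lemh12}
If $\xi\mid12$, then $(h,\xi)$ appears in Table \ref{table}.
\end{lem}

\begin{proof}
The conditions on $m$ in the table say that $\mu$ is a unit at the primes dividing $\xi$. For $\xi=3$ or 4, Lemmas \ref{lemhead} and \ref{lemshape} leave only the listed heads and $(3,3)$. The latter is not closed modulo 4.

Let $\xi=12$, so that $t\ge9$. Let $b$ be the coefficient prime to 3, and choose $n\in\{4,8\}$ with $n\equiv b\pmod3$. Then $n\in T$. If $b$ is odd, $n$ is the sum of $b$ and the other odd coefficient. So $h=(1,3)$ or $(3,5)$, and these miss the locally represented numbers 7 and 9 respectively.

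Thus $4\mid b$, so $b=n$, and the odd coefficients lie in $\{3,9\}$. Every element of $T$ prime to 3 is at least $b$. Reducing $b+9$ modulo 12 excludes the coefficient 9, and reducing 14 excludes $(3,3,8)$.
\end{proof}

\begin{lem}\label{lemh9}
If $\xi=3^e$ with $e\ge2$, then $(h,\xi)$ appears in Table \ref{table}.
\end{lem}

\begin{proof}
Write $m\equiv\epsilon\pmod3$ with $\epsilon\in\{0,1\}$. Then $t\ge6+\epsilon$, with equality exactly for the four pairs $(m,X)$ listed with $\xi=9$. The point $x=\epsilon$ is nonsingular, so $\epsilon+3\z_3\subseteq P(\z_3)$. The other values of $P$ are congruent to $1-\epsilon$ modulo 9. Apart from $1-\epsilon$ itself, they are at least 18.

Let $a$ be the least coefficient prime to 3. There is at most one more, say $a'$, and then $a'\equiv a\pmod3$. If $\epsilon=1$, then $a+3\z_3\subseteq T_3(F)$ gives $a\le2$. If moreover $a'$ exists, then $1,2\in T$, so $a=a'=1$. In all cases $\epsilon a+3$ and $\epsilon a+6$ lie in $T$. The first of these shows that 3 is a coefficient.

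\emph{Suppose that $a'$ exists.} Then $h=(a,a',3)$. The number $\epsilon a+6$ is not a subset sum, so $a=1$ and $t=6+\epsilon$. If $\epsilon=0$, then $1+a'+9\z_3\subseteq T_3(F)$, and every element of $T$ in this class is at least $1+a'$. So $a'\in\{1,4,7\}$. If $e=2$, we are done, since $(1,3,7)$ represents 11 but not 2.

If $e\ge3$, then $h$ represents every $0\le n<27$ with $n\equiv\epsilon$ or $\epsilon+1\pmod3$. But $(1,1,3)$ misses 13 for $(6,\n)$, and it misses 16 for the other three pairs. Both $(1,3,4)$ and $(1,3,7)$ miss 12 for $(6,\n)$ and 15 for $(9,\z)$.

\emph{Suppose that $a'$ does not exist.} Then $h=(a,3)$ or $(a,3,c)$ with $3\mid c$. If $e=2$, there is no $c$, since otherwise 3 would be a period. Representing $\epsilon a+6$ then gives $a=1$ and $t=6+\epsilon$, as required.

Let $e\ge3$. If $\epsilon=0$, then $a+9\z_3\subseteq T_3(F)$, so $a<9$ and $w=a+9\in T$. If $\epsilon=1$, then $w=12\in T$. In a representation of $w$ by $h$, the first summand equals $(1-\epsilon)a$. So $c$ exists and $c/3\in\{2+\epsilon,3+\epsilon\}$.

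The case $c=6$ is impossible, because $\langle3,6\rangle$ represents all of $3\z_3$, giving $e=1$. If $c=12$, then $\epsilon=1$ and $15+9\z_3\subseteq T_3(F)$, but $h$ misses 6. Thus $c=9$, and as before $a=1$ and $t=6+\epsilon$.

The values of $\langle1,3,9\rangle$ modulo 27 are invariant under adding 9, so $e\ge4$. Then $h=(1,3,9)$ represents every $0\le n<81$ with $n\equiv\epsilon\pmod3$. However, it misses $21,25,30,58$ for $(6,\n),(7,\n),(9,\z),(10,\z)$ respectively.
\end{proof}

\begin{lem}\label{lemh16}
If $(m,X)=(12,\z)$ and $\xi=2^e$ with $e\ge3$, then $\xi=16$ and $h=(1)$ or $(1,4)$.
\end{lem}

\begin{proof}
If $F$ is critical, this follows from Lemma \ref{lemcrit}, since $f_3$ is not a summand. Suppose that it is not. Then the shape is A or B, and $e\ge3+\delta$. We have $N(n)=5n+4\sum a_i$ and
$$(1+8\z_2)\cup32\z_2\subseteq P(\z_2).$$
The following forms cannot be the head. Each misses the indicated $n<16$, although it represents $n$ over $\z_2$. Here $N$ is computed for $h$, and we recall that 17 is a square in $\z_2$.
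$$\begin{array}{c|cccc}
h&(1,1,4)&(1,1,5),\ (1,2,4)&(1,2,8),\ (1,2,16)&(1,5,8)\\ \hline
n&8&8&4&4\\
N(n)&64&4\cdot17&64,\ \ 64+2\cdot16&4\cdot17+8
\end{array}$$

\emph{Shape B.} Let $a,a'$ be odd coefficients. Then $T_2(F)$ contains $a+4\z_2$ and $a+a'+8\z_2$. If a further coefficient is not divisible by 8, then $2,6\in T$, so $h=(1,1,4)$ or $(1,1,5)$. Otherwise $\{a,a'\}=\{1,5\}$ or $\{3,7\}$. In the second case 2 is locally represented but not represented. In the first, $13\in T$ gives $h=(1,5,8)$. All these heads have been excluded.

From now on the shape is A, and $a$ is the odd coefficient. As $a+8\z_2\subseteq T_2(F)$, we have $a\le7$.

\emph{The case $\delta=1$.} Let $b$ be the least coefficient of order 1, and let $c$ be the third coefficient of $h$, if there is one. If $c$ has order 2, then $1,3,5,7\in T$, so $h=(1,2,4)$. If $c$ has order 1, then $\langle2a,b/2,c/2\rangle$ represents all units, so $2,6,10\in T$. But each of these three numbers would have to equal $b$ or $c$.

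So $c$ is absent or divisible by 8. We have $b+12a+16\z_2\subseteq T_2(F)$. Representing the least nonnegative member of this class forces $(a,b)=(1,2)$. Now $36\in T$ and $4\notin T$, so $\xi\ge64$. Then $17\in T$ gives $h=(1,2,8)$ or $(1,2,16)$. Again all the heads have been excluded.

\emph{The case $\delta=2$, with a coefficient of order 2.} Here $\xi\ge32$ and $a+4\z_2\subseteq T_2(F)$. So $h$ represents the eight numbers of this class below 32. In this range $aP$ has at most two odd values, and the rest of $h$ has at most four values. All eight sums are needed, which forces $h=(1,4,16)$. If $\xi=32$, then 16 would be a period. So $\xi\ge64$, but $h$ misses 41.

\emph{The case where 8 divides all even coefficients.} Again $\xi\ge32$, so $h$ represents $a+8$, $a+16$ and $a+24$. If two coefficients have order 3, then $8\z_2^\times\subseteq Q$. This gives $4\in T$ if $a\equiv1\pmod4$, and $12\in T$ otherwise. Both are impossible, since the values congruent to 4 modulo 8 are at least $12a$.

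So at most one coefficient has order 3. Representing $a+16$ and $a+24$ now forces a coefficient 16, and as before $\xi\ge64$. From $32\in T$ and $a+8\in T$ we get $h=(1,16,16)$ or $(1,16,32)$. Modulo 64, the values of either form are invariant under adding 16. So $\xi\ge128$, but both forms miss 97.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The values of $P$ are $0,1$ modulo 3 if $m\not\equiv2\pmod3$, and $0,1$ modulo 4 if $4\mid m$. Modulo 9 they are $0,1,3,6$ if $3\mid m$, and $0,1,4,7$ if $m\equiv1\pmod3$. For $m=12$ they are $0,1,9,12$ modulo 16. Hence in each row the listed classes are exactly those met by $h$. Each listed residue is itself a value of $h$, so $h$ is closed modulo $\xi$.

Lemma \ref{lemhead}(ii) now shows that the conditions are sufficient and that every row occurs. They are necessary by Proposition \ref{propperiod}, Lemmas \ref{lemh12}--\ref{lemh16} and Lemma \ref{lemhead}(i).
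\end{proof}

\section{Infinite families and new regular forms}\label{secnew}

We need one regular ternary form for each of $m=5,7,8$. The arguments for these are of a classical kind, and we claim no novelty for them.

We use a device going back to Jones \cite{J}. \emph{If $D\in\{2,5\}$ and $x,y$ are multiples of $3$, not both zero, then $x^2+Dy^2=x'^2+Dy'^2$ with $3\nmid x'y'$.} To see this, write $x+y\sqrt{-D}=3^j\alpha$ with $3\nmid\alpha$. Factor $(3)=\mathfrak p\bar{\mathfrak p}$ so that $\bar{\mathfrak p}\nmid\alpha$. The ideal $\mathfrak p^2$ is generated by one of $\pi=1\pm2\sqrt{-2}$ or $2\pm\sqrt{-5}$, and we take $x'+y'\sqrt{-D}=\pi^j\alpha$.

\begin{lem}\label{lemfamily}
Let $X=\z$, and let $(m,h,p)$ be $(5,(1,2,5),5)$, $(7,(1,3,3),3)$ or $(8,(1,1,2),2)$. Then $h$ is closed modulo $p^e$ for infinitely many $e$, and these $e$ give infinitely many different sets $T(h)+p^e\n$.
\end{lem}

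\begin{proof}
In the three cases, $n\in T(h)$ means that the following number $R(n)$ has a representation of the indicated kind:
$$\begin{array}{ll}
24n+8=x^2+2y^2+5z^2,&\gcd(xyz,6)=1;\\
40n+63=x^2+3y^2+3z^2,&x,y,z\equiv\pm3\pmod{10};\\
3n+4=x^2+y^2+2z^2,&3\nmid xyz.
\end{array}$$
We first show that $T(h)=\n\cap T_p(h)$. Let $n$ lie in the latter set. The triangular forms $(1,2,5)$ and $(1,3,3)$ are regular by \cite[Theorem 4.10]{KO}. So in the first two cases the equation has a solution in odd integers. In the third case it has an integer solution, by the three-square theorem.

Let $m=5$. If $3\mid xyz$, then 3 divides $x$ and exactly one of $y,z$. Apply the device above to $x^2+2y^2\equiv3\pmod8$ or to $x^2+5z^2\equiv6\pmod8$. These congruences show that the new variables are again odd.

Let $m=7$. Up to interchanging $y$ and $z$, the triple $(x^2,y^2,z^2)$ is congruent modulo 5 to $(0,1,0)$, $(1,4,0)$ or $(4,4,4)$. The substitution
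$$(x,y)\longmapsto\big((x\pm3y)/2,\ (x\mp y)/2\big)$$
preserves $x^2+3y^2$, and for one choice of sign it preserves oddness. It takes the first triple to the second. Applied to $(x,z)$, it takes the second to the third, which is the one required.

Let $m=8$. If $3\mid xyz$, we may assume that 3 divides $y$ and $z$ but not $x$. The device applies unless $y=z=0$. In that case $R(n)$ is a square greater than 1. It then suffices to represent $q^2$ with two nonzero coordinates for each prime $q$. We have $4=1+1+2$. An odd prime is of the form $q=a^2+b^2+2c^2$ with $a\ne0$, and then
$$q^2=(a^2-b^2-2c^2)^2+(2ab)^2+2(2ac)^2 .$$

Now let $e\ge4$, with $e$ even if $m=5,8$ and $e\equiv1\pmod4$ if $m=7$. Let $0\le n<p^e$ be congruent modulo $p^e$ to a value of $h$. For odd $p$, either $p^e\nmid R(n)$, so that $R(n)$ lies in a represented square class, or $R(n)$ equals $8\cdot5^e$ or $63\cdot3^{e-1}$. In all these cases $n\in T_p(h)$.

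For $p=2$, the excluded numbers are $4^j(16l+14)$. The congruence shows that $R(n)$ could be one of them only if $2^{e-1}\mid R(n)$. But then $R(n)$ is $2^e$ or $5\cdot2^{e-1}$, and neither is excluded. Thus $h$ is closed modulo $p^e$.

The set $T(h)+p^e\n$ agrees with $T(h)$ below $p^e$, and it contains every $n\ge0$ with $p^e\mid R(n)$. It is strictly larger than $T(h)$, because the three quadratic forms omit the $p$-adic square classes of $10$, $2$ and $14$ respectively. So infinitely many of these sets are distinct.
\end{proof}

We also need the following observation.
\begin{itemize}
\item[$(*)$] Fix $m$ and an infinite arithmetic progression $C\subseteq\n$. The $m$-gonal forms which represent all of $C$ have rank at least 3, and their three smallest coefficients are bounded.
\end{itemize}
Indeed, the values of a positive definite binary quadratic form have density zero. So an $m$-gonal form of rank at most 2 misses some element of $C$, and this element bounds the next coefficient.

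\begin{proof}[Proof of Theorem \ref{thmB}]
A prime $p$ can divide the period only if $\mu\in\z_p^\times$. So the criterion follows from Proposition \ref{propperiod} and Lemmas \ref{lemperiod} and \ref{lemhead}, and the minimal $\xi$ is the period. Infinitely many pairs occur by Lemmas \ref{lemfamily} and \ref{lemhead}(ii).

The set $T(F)$ contains all nonnegative members of a class modulo $p$, or modulo 8 if $p=2$. The coefficients of the head are the smallest ones, by Lemma \ref{lemhead}(i). So $(*)$ leaves finitely many heads. If a nonempty head $h$ misses some $n\in\n\cap T_p(h)$, then $\xi\le n$. Otherwise $h$ is regular, and it is ternary by $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
For $m=3,4$ and for $(m,X)=(6,\z)$, infinite families are given in \cite{K2} and \cite{K1}. Let $X=\z$ and $m\in\{5,7,8\}$. Each set in Lemma \ref{lemfamily} is the set of values of a primitive regular form. Deleting redundant coefficients makes this form new. All these sets contain one fixed arithmetic progression. So by $(*)$, only finitely many of the resulting forms have rank at most 3.

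In the remaining cases, Theorem \ref{thmA} leaves finitely many sets of values. Fix one of them, $T$. We use the fact that an $m$-gonal form of rank at least 5 represents all sufficiently large integers which it represents locally. This is \cite[Theorem 4.9]{CO} for $X=\z$ and \cite[Theorem 1.1]{P} for $X=\n$.

Write each new form with set of values $T$ in increasing order of coefficients, and consider the tree of their initial segments. After a proper segment $G$, the next coefficient is at most $\min(T\setminus T(G))$. So if the tree is infinite, it has an infinite branch $a_1\le a_2\le\cdots$.

By Cauchy's theorem, no coefficient of a new form occurs more than $m$ times. Thus $a_j\to\infty$, and each element of $T$ is a value of some segment $G_j=(a_1,\dots,a_j)$. In particular $G_j$ is primitive for large $j$. The sets of integers locally represented by the $G_j$ increase. By Lemma \ref{lemperiod}, they are eventually unions of classes to a fixed modulus. Hence they stabilize, and their limit contains $T$.

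It follows that some $G_j$ misses only finitely many elements of $T$, and that a longer segment misses none. This segment is a proper part of a new form with set of values $T$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CO} W. K. Chan and B.-K. Oh, \emph{Representations of integral quadratic polynomials}, Contemp. Math. \textbf{587} (2013), 31--46.

\bibitem{CR} W. K. Chan and J. Ricci, \emph{The representation of integers by positive ternary quadratic polynomials}, arXiv:1505.00281.

\bibitem{HK} Z. He and B. Kane, \emph{Regular ternary polygonal forms}, arXiv:1905.01423.

\bibitem{J} B. W. Jones, \emph{Representation by positive ternary quadratic forms}, Ph.D. thesis, University of Chicago, 1928.

\bibitem{JP} B. W. Jones and G. Pall, \emph{Regular and semi-regular positive ternary quadratic forms}, Acta Math. \textbf{70} (1939), 165--191.

\bibitem{KP} B. M. Kim and D. Park, \emph{Regular $m$-gonal forms}, arXiv:2011.02649.

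\bibitem{K1} M. Kim, \emph{A classification of regular diagonal quadratic forms}, arXiv:2204.08018.

\bibitem{K2} M. Kim, \emph{Regular triangular forms of rank exceeding 3}, arXiv:2209.13238.

\bibitem{K3} M. Kim, \emph{Regular ternary sums of generalized polygonal numbers}, arXiv:2604.10901.

\bibitem{KO} M. Kim and B.-K. Oh, \emph{Regular ternary triangular forms}, J. Number Theory \textbf{214} (2020), 137--169.

\bibitem{OM} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem{P} D. Park, \emph{Representation of $m$-gonal forms over $\mathbb N_0$ and a finiteness theorem for universal original version's $m$-gonal forms}, arXiv:2109.01597.

\bibitem{W} G. L. Watson, \emph{Some problems in the theory of numbers}, Ph.D. thesis, University of London, 1953.

\end{thebibliography}
\end{document}
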